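\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\allowdisplaybreaks

\begin{document}
\title[Directed polymers at the $L^2$-critical temperature]{Gaussian fluctuations of directed polymers\\ at and near the $L^2$-critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

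\begin{abstract}
The limiting partition function of the directed polymer on $\Z^d$, $d\ge3$, loses its second moment at an inverse temperature $\beta_2$. Edwards--Wilkinson fluctuations are known for $\beta<\beta_2$, while at $\beta_2$ only the fluctuation exponent has been identified. We prove that the Edwards--Wilkinson limit holds at $\beta_2$, with an additional factor $\sqrt{\log n}$ in the normalization, and more generally along every sequence $\beta_n\to\beta_2$. The constant is expressed through a Lyapunov exponent. We also show that the critical window has width $1/\log n$ and compute the variance throughout this window. The proof reduces the problem to independent space-time block sums and evaluates their truncated variance. We obtain the central limit theorem for the field of partition functions, for its logarithm, and for the distance between the polymer martingale and its limit.
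\end{abstract}
\maketitle
\noindent{\small{\em MSC2020 subject classifications:} Primary 60K37; Secondary 60F05, 60G70, 82D60}

\section{Introduction}
\subsection{The central limit theorem for directed polymers}
Let $(S_t)_{t\ge0}$ be simple random walk on $\Z^d$, $d\ge 3$, started at $0$, with expectation $E$. Let $(\omega_{t,x})_{t\ge1,x\in\Z^d}$ be an iid field with law $\P$ such that $\lambda(\beta)=\log\E[e^{\beta\omega_{1,0}}]$ is finite for all real $\beta$. For $\beta>0$ put
\[
\zeta_{t,x}=e^{\beta\omega_{t,x}-\lambda(\beta)}\,,\qquad \xi_{t,x}=\zeta_{t,x}-1\,,\qquad \sigma^2=\E[\xi_{1,0}^2]\,.
\]
The partition functions of the directed polymer are
\[
W_{t,t'}(x)=E\Big[\prod_{i=t+1}^{t'}\zeta_{i,x+S_{i-t}}\Big]\,,\qquad W_t(x)=W_{0,t}(x)\,,\qquad W_t=W_t(0)\,.
\]
They are positive martingales in the final time, so $t'=\infty$ is allowed. We refer to \cite{Z} for a survey of the model.

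Let $\pi_d\in(0,1)$ be the probability that two independent copies of $(S_t)$ meet at a positive time, and let $\rho=\rho(\beta)=\pi_d\,(1+\sigma^2)$. The martingale $(W_t)$ is bounded in $L^2$ exactly when $\rho<1$. We assume that the equation $\rho(\beta_2)=1$ has a solution, as it does for every environment that is unbounded from above. The solution is unique and $\rho'(\beta_2)>0$. For a compactly supported Lipschitz function $f\not\equiv0$ on $\R^d$ consider
\[
F_n(f)=\sum_{x\in\Z^d}f(x/\sqrt n)\,\big(W_n(x)-1\big)\,.
\]
We write $N=n^{1+d/2}$ for the volume of a diffusive space-time box and $G_s=e^{s\Delta/(2d)}$ for the heat semigroup. The following is known.\\[2mm]
{\bf 1.} {\em The case $\beta<\beta_2$.} With $a_n^2=\sigma^2\,\E[W_\infty^2]\,N$ one has the Edwards--Wilkinson limit
\begin{equation}\label{eq:EW}
a_n^{-1}F_n(f)\std \mathcal N\Big(0,\int_0^1\|G_sf\|_2^2\,ds\Big)\,.
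\end{equation}
Under a concentration assumption the same holds for the centered field $\log W_n(x)$. Both results are due to \cite{LZ}. For the continuous analogues see \cite{GRZ}, \cite{MU}, \cite{DGRZ} at small $\beta$, and \cite{CNN} in the whole $L^2$-region. The central limit theorem for $W_\infty-W_n$ was proved by \cite{CL} at small $\beta$ and by \cite{CN} for all $\beta<\beta_2$. In each of these theorems the variance tends to infinity as $\beta\uparrow\beta_2$.\\[1mm]
{\bf 2.} {\em The case $\beta>\beta_2$, $W_\infty>0$.} The tail of $W_\infty$ is comparable to $u^{-p^*}$ for some $p^*<2$, and $|F_n(f)|=N^{1/p^*+o(1)}$ in probability; see \cite{J2}, \cite{JL2}.\\[1mm]
{\bf 3.} {\em The case $\beta=\beta_2$.} Here $W_\infty$ has tail index $2$ and infinite variance. \cite[Section 1.5]{J2} conjectured that $F_n(f)$ has order $\sqrt N$ with a subpolynomial correction. \cite[Section 2.6]{JL2} proved $|F_n(f)|=N^{1/2+o(1)}$ and pointed out that the exact order and the scaling limit remain open. The variance gives the wrong answer: it has order $N\,\E[W_n^2]$, and $\E[W_n^2]$ grows at least like $\sqrt n$.

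\subsection{Goals of the paper}
We settle the third case. At $\beta=\beta_2$ we prove \eqref{eq:EW} with
\begin{equation}\label{eq:crit}
a_n^2=\frac{(1-\pi_d)^2}{\pi_d}\,\frac{d+2}{4\mu}\;n^{1+d/2}\,\log n\,,
\end{equation}
where $\mu\in(0,\infty)$ is the Lyapunov exponent defined in \eqref{eq:mu}. We also prove that \eqref{eq:EW} holds, with suitable $a_n$, along {\em every} sequence $\beta_n\to\beta_2$. If $\beta_n=\beta_2+\vartheta/\log n$, $\vartheta\ne0$, then the right-hand side of \eqref{eq:crit} has to be multiplied by
\begin{equation}\label{eq:cross}
\frac{e^{\chi}-1}{\chi}\,,\qquad \chi=\frac{(d+2)\,\rho'(\beta_2)}{4\mu}\,\vartheta\,.
\end{equation}
This function describes the passage from the first case to the second. The central limit theorems for $\log W_n(x)$ and for $W_\infty-W_n$ are extended in the same way. When $(\beta_n-\beta_2)\log n\to+\infty$ our normalization is only implicit, and we do not treat fixed $\beta>\beta_2$.

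The plan of the proof is taken from \cite{MM}, who study stationary time series with tail index $2$ and infinite variance. They cut the sample into short blocks and apply the classical criterion for triangular arrays to the block sums. The truncated variance of a block sum comes from large deviations on the many scales between the block length and the normalization, and the remaining scales can be discarded. In their examples precise large deviation theorems are available. For polymers we have to replace this input by two arguments. A stopping argument, which starts from the tail bounds of \cite{JL2}, shows that the truncated variance of a block sum varies slowly. A change of measure then turns the truncated variance into a renewal function of a superadditive sequence, and this yields the constants in \eqref{eq:crit} and \eqref{eq:cross}.

Some further ideas are borrowed. The change of measure is a two-path version of the size-biasing in \cite{B}, and is analogous to the many-to-two formula for branching processes in \cite{HR}. The use of convexity at a passage time of $(W_t)$ goes back to \cite{J1}. The linearization of the logarithm is modeled on \cite{CSZ} and \cite{LZ}, although their second moment estimates are not available here.

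Section~\ref{sec:prelim} contains the change of measure and the moment bounds. In Section~\ref{sec:clt} we prove a central limit theorem for general weighted sums (Theorem~\ref{thm:clt}) and determine its normalization (Theorem~\ref{thm:an}). Section~\ref{sec:ex} applies these results to the partition functions (Theorem~\ref{thm:she}), to their logarithms (Theorem~\ref{thm:kpz}) and to $W_\infty-W_n$ (Theorem~\ref{thm:tail}).

\section{Preliminaries}\label{sec:prelim}
From now on $\beta=\beta_n\to\beta_2$; the constant sequence is allowed. We usually suppress the dependence on $\beta$, and inequalities are asserted for large $n$. The letter $c$ denotes positive constants that do not depend on $n$.

Let $q_t$ be the distribution of $S_t$, let $P_tg=q_t*g$, and let $\F_t$ be generated by the environment up to time $t$. We put
\[
Z_t^x(y)=E\Big[\prod_{i=1}^t\zeta_{i,x+S_i};\,x+S_t=y\Big]\,,\qquad \wh Z^x_t(y)=Z_t^x(y)/\zeta_{t,y}\,,
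\]
and omit the superscript when $x=0$. The variable $\wh Z_t^x(y)$ is $\F_{t-1}$-measurable, and by time reversal
\begin{equation}\label{eq:rev}
\sum_x\wh Z_t^x(y)\stackrel d=W_{t-1}\,.
\end{equation}
We also write $W^*=\sup_tW_t$ and $K(u)=\E[(W_\infty\wedge u)^2]$. The only result on polymers that we use without proof is the following.

\begin{theorem}[{\cite[Theorem 2.1 and Remark 2.2]{JL2}}]\label{thm:JL}
At $\beta=\beta_2$ we have $W_\infty>0$ a.s., and for large $u$,
\[
c^{-1}u^{-2}\le\P(W_\infty>u)\le \P(W^*>u)\le c\,u^{-2}\,.
\]
\end{theorem}
The positivity of $W_\infty$ at $\beta_2$ rests on \cite{BS} and \cite{BT}; see \cite[Theorem B]{JL1}.

We will often apply the inequality of \cite{BE},
\begin{equation}\label{eq:BE}
\E\Big[\Big|\sum_i\Delta_i\Big|^p\Big]\le c\sum_i\E[|\Delta_i|^p]\,,\qquad 1\le p\le2\,,
\end{equation}
for martingale differences $(\Delta_i)$. The index will be a space-time site, and the sites will be ordered by increasing or by decreasing time. With $\kappa=d(p-1)/2$, the standard bounds on $q_t$ and its differences (see \cite[Chapter 2]{LL}) give, for $t\ge1$ and $z$ with even coordinate sum,
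\begin{equation}\label{eq:heat}
\|q_t\|_p^p\le c\,t^{-\kappa}\,,\qquad \|q_t(\cdot-z)-q_t\|_p\le c\,|z|\,t^{-1/2-\kappa/p}\,.
\end{equation}

\subsection{Stopped partition functions}\label{sec:stop}
Let $\nu$ be a finitely supported probability measure on $\Z^d$ and let $1\le \ell\le\infty$. Consider the martingale $M_t=\sum_x\nu(x)W_{t\wedge\ell}(x)$. Its increment at time $t$ has conditional variance
\[
D_t=\sigma^2\,\1(t\le\ell)\sum_y\Big(\sum_x\nu(x)\wh Z_t^x(y)\Big)^2\,.
\]
For $u\ge1$ define
\[
T_u=\inf\{t:M_t>u\}\,,\qquad Q(u)=\E[(M_{T_u}-1)^2]\,,\qquad H(u)=\E[M_{T_u}^2;T_u<\infty]\,.
\]

\begin{lemma}\label{lem:stop}
We have $Q(u)=\sum_t\E[D_t;t\le T_u]<\infty$. Moreover, for $A\ge1$ and with $c$ independent of $\nu,\ell,u,A$,
\begin{equation}\label{eq:over}
H(u)\le 4A^2u^2\,\P(T_u<\infty)+\frac c{A^2}\sum_t\E\big[(M_{t-1}/u)^2D_t;\,t\le T_u\big]\,.
\end{equation}
The last sum is at most $Q(u)$.
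\end{lemma}
\begin{proof}
Given $\F_{t-1}$, the increment $\Delta_t=M_t-M_{t-1}$ is a linear combination of the $\xi_{t,y}$ whose coefficients are non-negative and add up to $M_{t-1}$. Hence $\E[\Delta_t^4\mid\F_{t-1}]\le c\,D_t^2\le c\,M_{t-1}^2D_t$. On $\{T_u=t\}$ we have $M_t\le u+\Delta_t$, so $M_t^2\le4A^2u^2+4\Delta_t^4/(Au)^2$. This proves \eqref{eq:over}.

For finite $\ell$ the formula for $Q(u)$ is clear, and $Q(u)\le u^2+H(u)$. Taking $A$ large in \eqref{eq:over} gives $Q(u)\le c\,u^2$ uniformly in $\ell$. So the stopped martingale is bounded in $L^2$ also for $\ell=\infty$.
\end{proof}

In the special case $M_t=W_t$ we have
\begin{equation}\label{eq:V}
Q(u)=\frac{\sigma^2}{1+\sigma^2}\,V(u)\,,\qquad V(u):=\sum_{t\ge1,\,y}\E\Big[Z_t(y)^2;\,\max_{i<t}W_i\le u\Big]\,,
\end{equation}
and, since $W_t\wedge u\le W_{t\wedge T_u}$,
\begin{equation}\label{eq:KQ}
\sup_{t\le\infty}\E[(W_t\wedge u)^2]\le 1+Q(u)\le K(u)+H(u)\,.
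\end{equation}
Combining \eqref{eq:over} for large $A$ with \eqref{eq:KQ} and Theorem~\ref{thm:JL}, we get
\begin{equation}\label{eq:Vlog}
V(u)\le c\log u\,,\qquad u\ge2\,,\quad\beta=\beta_2\,.
\end{equation}

\subsection{A change of measure}
Take two independent walks from the origin, condition them to meet at a positive time, and stop them at their first meeting. Concatenating iid copies of this pair of paths gives two infinite paths $S,S'$ with meeting times $0=\tau_0<\tau_1<\cdots$. Given these paths, let the $\omega_{t,x}$ be independent, with density $\zeta_{t,x}^k/\E[\zeta_{t,x}^k]$ with respect to their original law. Here $k\in\{0,1,2\}$ is the number of the two paths that visit $(t,x)$. We call the joint law $\bP=\bP_\beta$. The law of the paths does not depend on $\beta$.

We have $\bP(\tau_1=t)\le c\,t^{-d/2}$. If $\tau_j=t$, then one of its $j$ increments is at least $t/j$. Also $\bP(\tau_j>m)\le j\,\bE[\tau_1\wedge m]/m$. Therefore
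\begin{equation}\label{eq:tau}
\bP(\tau_j=t)\le c\,j^{1+d/2}\,t^{-d/2}\,,\qquad \bP(\tau_j>m)\le c\,j\,m^{-1/2}\,.
\end{equation}

\begin{lemma}\label{lem:two}
Put $e_t(S)=\prod_{i=1}^t\zeta_{i,S_i}$. If $\Phi_t\ge0$ is a function of $S$ and $\omega$ up to time $t$, then
\[
\sum_{j\ge1}\rho^j\,\bE[\Phi_{\tau_j}]=\sum_{t\ge1}\E\,E\big[e_t(S)\,Z_t(S_t)\,\Phi_t\big]\,.
\]
If $\Phi_t=\Phi(t,S_t,\omega)$, the right-hand side equals $\sum_{t\ge1,y}\E[Z_t(y)^2\,\Phi(t,y,\omega)]$.
\end{lemma}
\begin{proof}
Write $Z_t(S_t)$ as the expectation of $e_t(S')\1(S'_t=S_t)$ over an independent walk $S'$. The sum over $t$ becomes a sum over the meeting times. The $j$th meeting occurs with probability $\pi_d^j$, and given that it occurs, the paths up to that time have the same law as under $\bP$. Finally, $e_{\tau_j}(S)e_{\tau_j}(S')$ is $(1+\sigma^2)^j$ times the density of the tilted environment up to time $\tau_j$.
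\end{proof}

Let $\Pi_{i,j}$ be the point-to-point partition function from $(\tau_i,S_{\tau_i})$ to $(\tau_j,S_{\tau_j})$, so that $\Pi_j:=\Pi_{0,j}=Z_{\tau_j}(S_{\tau_j})$. Then $\Pi_{i,k}\ge\Pi_{i,j}\Pi_{j,k}$. The paths and the environment in the time intervals $(\tau_{j-1},\tau_j]$, seen from $(\tau_{j-1},S_{\tau_{j-1}})$, form an iid sequence under $\bP$.

Lemma~\ref{lem:two} with $\Phi_t=\1(t\le m)/Z_t(S_t)$ gives $\bE[\Pi_1^{-1};\tau_1\le m]\le m/\rho$. With $m=v^{2/3}$ and \eqref{eq:tau} we obtain $\bP(\Pi_1<1/v)\le c\,v^{-1/3}$. Thus
\begin{equation}\label{eq:neg}
\bE[\Pi_1^{-1/4}]\le c\,.
\end{equation}
By Kingman's subadditive ergodic theorem, at $\beta=\beta_2$,
\begin{equation}\label{eq:mu}
\frac{\log\Pi_j}{j}\to\mu:=\sup_{k\ge1}\frac{\bE_{\beta_2}[\log\Pi_k]}{k}\in(-\infty,\infty]\,,\qquad\bP_{\beta_2}\mbox{-a.s.}
\end{equation}
We will see in Proposition~\ref{prop:K} that $\mu$ is finite.

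\begin{lemma}\label{lem:mu}
We have $\mu>0$. For every $\mu'\in(0,\mu)$ there is $\vep_0>0$ such that
\begin{equation}\label{eq:chernoff}
\bE[\Pi_j^{-\vep}]\le c\,e^{-\mu'\vep j}\,,\qquad j\ge1\,,\quad0\le\vep\le\vep_0\,.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, for all $u,v,m\ge1$,
\begin{align}
\sum_{j\ge1}\rho^j\,\bP(\Pi_j\le v,\tau_j\le m)&=\sum_{t\le m,\,y}\E[Z_t(y)^2;Z_t(y)\le v]\nonumber\\
&\le V(u)+v\,m\,\E[W^*;W^*>u]\,.\label{eq:UV}
\end{align}
Take $\beta=\beta_2$, $m=v$ and $u=v^2$. By \eqref{eq:Vlog} and Theorem~\ref{thm:JL} the right-hand side is $O(\log v)$. If $\mu\le0$, then \eqref{eq:tau} and \eqref{eq:mu} show that the left-hand side is at least $(A-o(1))\log v$ for every $A$. Hence $\mu>0$.

Choose $k$ and $A\ge1$ such that $Y=\log(\Pi_k\wedge A)$ satisfies $\bE_{\beta_2}[Y]>\mu'k$. Given the paths, $\Pi_k$ involves finitely many sites, so the law of $Y$ is weakly continuous in $\beta$. By \eqref{eq:neg} and supermultiplicativity, $\bE[e^{-Y/4}]$ is bounded. Hence $\bE[Y]\to\bE_{\beta_2}[Y]$, and for small $\vep$,
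\[
\bE[\Pi_k^{-\vep}]\le\bE[e^{-\vep Y}]\le1-\vep\,\bE[Y]+c\,\vep^2\le e^{-\mu'\vep k}\,.
\]
Now $\Pi_j$ dominates a product of independent factors, namely $\lfloor j/k\rfloor$ copies of $\Pi_k$ and fewer than $k$ copies of $\Pi_1$. This gives \eqref{eq:chernoff}.
\end{proof}

\subsection{Moments of order less than two}
For fixed $\beta$, bounds of the following kind were obtained by \cite{J3}. We need them uniformly near $\beta_2$, and the change of measure gives a short proof.

\begin{lemma}\label{lem:mom}
Let $0<\delta\le1/4$. For every $p<2$ close enough to $2$,
\begin{align}
\sum_y\E[Z_t(y)^p]&\le c\,t^{-d/2+\delta}\,,&& t\ge1\,,\label{eq:p2p}\\
\E[|W_{t'}-W_t|^p]&\le c\,(1+t)^{1-d/2+\delta}\le c\,(1+t)^{-1/4}\,,&&0\le t\le t'\le\infty\,.\label{eq:Wp}
\end{align}
Moreover, $\E[(W^*)^p]\le c$ for each $p\in[1,2)$, and both $W_n^{\beta_n}$ and $W_\infty^{\beta_n}$ converge to $W_\infty^{\beta_2}$ in $L^1$.
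\end{lemma}
\begin{proof}
Fix $\mu'\in(0,\mu)$, put $a=d/(2\delta)$ and assume $(2-p)a\le\vep_0$. By Lemma~\ref{lem:two}, H\"older's inequality, \eqref{eq:chernoff} and \eqref{eq:tau},
\[
\sum_y\E[Z_t(y)^p]=\sum_j\rho^j\,\bE[\Pi_j^{p-2};\tau_j=t]\le c\sum_j\rho^j\,e^{-\mu'(2-p)j}\,\big(j^{1+d/2}t^{-d/2}\big)^{1-1/a}\,.
\]
Since $\rho\to1$, this proves \eqref{eq:p2p}. The same bound holds for $\wh Z_t$. Applying \eqref{eq:BE} to $W_{t'}-W_t=\sum_{t<i\le t',y}\wh Z_i(y)\xi_{i,y}$ gives \eqref{eq:Wp}, and Doob's inequality gives the bound for $W^*$. The last claim follows from \eqref{eq:Wp}, because $W_t$ is continuous in $\beta$ in $L^1$ for fixed $t$.
\end{proof}

We call a sequence of random variables {\em negligible} if it is $o(\sqrt N)$ in probability. By Markov's inequality, $(\Delta_n)$ is negligible if there is $\alpha>0$ such that
\begin{equation}\label{eq:negl}
\E[|\Delta_n|^p]=O(N\,n^{-\alpha})\quad\mbox{for all $p<2$ close enough to $2$.}
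\end{equation}

\section{The central limit theorem for weighted sums}\label{sec:clt}
Expanding the product of the weights $\zeta=1+\xi$ according to the first factor $\xi$ gives
\begin{equation}\label{eq:exp}
\sum_xg(x)\big(W_{m,m'}(x)-1\big)=\sum_{m<t\le m',\,y}P_{t-m}g(y)\,\xi_{t,y}\,W_{t,m'}(y)
\end{equation}
for finitely supported $g$. The summands are martingale differences in decreasing time. By \eqref{eq:BE}, \eqref{eq:heat} and Lemma~\ref{lem:mom}, the identity extends to $m'=\infty$, and for $1+2/d<p<2$,
\begin{equation}\label{eq:lin}
\E\Big[\Big|\sum_xg(x)\big(W_{m,m'}(x)-1\big)\Big|^p\Big]\le c\sum_{1\le t\le m'-m}\|P_tg\|_p^p\,.
\end{equation}
This leads us to the stationary field
\[
X_{t,y}=\xi_{t,y}\,W_{t,\infty}(y)\,,\qquad t\ge1\,,\ y\in\Z^d\,.
\]
We call deterministic weights $\phi_n(t,y)$ {\em admissible with variance $\varsigma^2$} if they are uniformly bounded, $N^{-1}\sum\phi_n^2\to\varsigma^2$, and for some $p\in[1,2)$ and all unit vectors $e\in\Z^d$,
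\begin{equation}\label{eq:adm}
\sum_{t,y}|\phi_n(t,y)|^p\le c\,N\,,\qquad\sum_{t,y}|\phi_n(t+1,y+e)-\phi_n(t,y)|^p\le c\,N\,n^{-1/2}\,.
\end{equation}
These two bounds then hold for all larger $p$ as well.

\begin{theorem}\label{thm:clt}
For every sequence $\beta_n\to\beta_2$ there are constants $a_n$ with $\sqrt N\le a_n\le N^{1/2+o(1)}$ such that, for all admissible weights with variance $\varsigma^2$,
\[
a_n^{-1}\sum_{t,y}\phi_n(t,y)\,X_{t,y}\std\mathcal N(0,\varsigma^2)\,.
\]
\end{theorem}

Put $\Lambda_n(x)=\int_0^x\rho(\beta_n)^y\,dy$.

\begin{theorem}\label{thm:an}
We have $0<\mu<\infty$. If $\beta_n\to\beta_2$ and $\sup_n(\beta_n-\beta_2)\log n<\infty$, then
\begin{equation}\label{eq:an}
a_n^2\sim\frac{(1-\pi_d)^2}{\pi_d}\;N\;\Lambda_n\Big(\frac{d+2}{4\mu}\,\log n\Big)\,.
\end{equation}
\end{theorem}

\begin{remark}
Formulas \eqref{eq:crit} and \eqref{eq:cross} are special cases of \eqref{eq:an}. If $(\beta_n-\beta_2)\log n\to-\infty$, then \eqref{eq:an} becomes $a_n^2\sim\sigma^2\,\E[W_\infty^2]\,N$, because $\E[W_\infty^2]=(1-\pi_d)/(1-\rho)$. The constant $\mu$ plays the part that $\E[A^2\log A]$ plays for the recursion $X_t=A_tX_{t-1}+B_t$ in \cite{G} and \cite[Section 3.4]{MM}.
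\end{remark}

\subsection{Slow variation of the truncated variance}
We use the notation of Section~\ref{sec:stop}. Both $\nu$ and $\ell$ may depend on $n$ in an arbitrary way.

\begin{lemma}\label{lem:sv}
Let $u=u_n\to\infty$ and $Y=M_\infty-1$. Then $H(u)=o(Q(u))$. For fixed $p\in[1,2)$ and $\vep\in(0,1]$,
\begin{align}
u^{2-p}\,\E[|Y|^p;|Y|>\vep u]&=o(Q(u))\,,\label{eq:sv1}\\
\E[Y^2;|Y|\le\vep u]\sim\E[Y^2\wedge u^2]&\sim Q(u)\,.\label{eq:sv2}
\end{align}
\end{lemma}
\begin{proof}
Fix an integer $I$ and put $v_i=2^{-i}u$, $1\le i\le I$. For large $n$ all $v_i\ge2$, and then
\[
\sum_iv_i^2\,\1(T_{v_i}<\infty)\le c\sup_{t\le T_u}(M_t-1)^2\,,\qquad
\sum_i(M_{t-1}/v_i)^2\,\1(t\le T_{v_i})\le2\cdot\1(t\le T_u)\,.
\]
By \eqref{eq:over} with $A=1$ and Doob's inequality, $\sum_iH(v_i)\le c\,Q(u)$, where $c$ does not depend on $I$. Hence one of these levels, say $v$, satisfies $H(v)\le c\,Q(u)/I$.

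Let $h(x)=\E[(W_\infty-x)_+]$. At $\beta_2$ we have $h(x)\le c_0/x$ for all $x>0$, by Theorem~\ref{thm:JL}. The $L^1$-convergence in Lemma~\ref{lem:mom} shows that at $\beta_n$ we have $h(x)\le2c_0/x$ for $x\le2^I$ and large $n$. Given $\F_{T_v}$, on $\{T_v<\infty\}$, the ratio $M_\infty/M_{T_v}$ is a convex combination of variables distributed as $W_{\ell-T_v}$. Since $M_\infty>u/2$ implies $T_v<\infty$, Jensen's inequality gives
\[
\E[(M_\infty-u/2)_+]\le\E\Big[M_{T_v}\,h\Big(\frac u{2M_{T_v}}\Big);T_v<\infty\Big]\le\frac{4c_0}u\,H(v)\,.
\]
The maximal inequality for the submartingale $(M_t-u/2)_+$ now yields
\[
u^2\,\P(T_u<\infty)\le8c_0\,H(v)\le c\,Q(u)/I\,.
\]
By \eqref{eq:over}, $\limsup_n H(u)/Q(u)\le c\,(A^2/I+A^{-2})$. We let $I\to\infty$ and then $A\to\infty$, and obtain $H(u)=o(Q(u))$.

The same statement at the level $\vep u$ gives $H(\vep u)=o(Q(u))$. If $|Y|>\vep u$, then $0<Y\le M_\infty$ and $T_{\vep u}<\infty$. By Jensen's inequality as above and Lemma~\ref{lem:mom},
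\[
\E[M_\infty^p;T_{\vep u}<\infty]\le c\,\E[M_{T_{\vep u}}^p;T_{\vep u}<\infty]\le c\,(\vep u)^{p-2}H(\vep u)\,.
\]
This proves \eqref{eq:sv1}. Both $Q(u)$ and $\E[Y^2\wedge u^2]$ lie within $H(u)$ of $\E[Y^2;T_u=\infty]$. The two truncated moments in \eqref{eq:sv2} differ by at most $u^2\,\P(|Y|>\vep u)\le\vep^{-2}H(\vep u)$. This proves \eqref{eq:sv2}.
\end{proof}

If $u_n\to\infty$, then $K(u_n)\to\infty$ by Fatou's lemma, Lemma~\ref{lem:mom} and Theorem~\ref{thm:JL}. Also $\sigma^2\to(1-\pi_d)/\pi_d$. So Lemma~\ref{lem:sv} for $M_t=W_t$, together with \eqref{eq:V} and \eqref{eq:KQ}, gives
\begin{equation}\label{eq:KV}
\sup_{t\le\infty}\E[(W_t\wedge u_n)^2]\sim K(u_n)\sim(1-\pi_d)\,V(u_n)\,.
\end{equation}

\subsection{Independent block sums}
\begin{proof}[Proof of Theorem~\ref{thm:clt}]
{\em The blocks.} Fix $0<\eta\le1/(20d)$ and let $\ell\sim n^\eta$ be an even integer. Space-time is tiled by the cells
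\[
(i\ell,(i+1)\ell]\times\big(z+(-\ell,\ell^2+\ell]^d\big)\,,\qquad i\ge0\,,\quad z\in(\ell^2+2\ell)\Z^d\,.
\]
We split each cell into two {\em blocks} according to the parity of $t+y_1+\cdots+y_d$. A block has $r_n=\ell(\ell^2+2\ell)^d/2\le n^{1/8}$ sites, and we put $k_n=N/r_n$. For a block $b$ in the above cell let $B_b$ be the set of $x\in z+(0,\ell^2]^d$ such that $(i\ell,x)$ has the parity of $b$. By \eqref{eq:exp},
\[
\Sigma_b:=\sum_{x\in B_b}\big(W_{i\ell,(i+1)\ell}(x)-1\big)=\sum_{(t,y)\in b}\psi(t,y)\,\xi_{t,y}\,W_{t,(i+1)\ell}(y)\,,
\]
where $\psi(t,y)=P_{t-i\ell}\1_{B_b}(y)\in[0,1]$. We have $\psi=1$ at the {\em inner} sites, those with $y\in z+(\ell,\ell^2-\ell]^d$. The other sites form a fraction $O(1/\ell)$ of the block. Each $\Sigma_b$ depends only on the environment in $b$, so by lattice symmetry the $\Sigma_b$ are iid. A generic block sum has the form $\Sigma=|B|(M_\infty-1)$, where $\nu$ is uniform on $B$ and $|B|\le r_n$.

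Let $c_b$ be the average of $\phi_n$ over $b$. A block is connected by steps $\pm(1,e)$, so \eqref{eq:adm} gives, for $p\le2$ close to $2$,
\[
\sum_b\sum_{(t,y)\in b}|\phi_n(t,y)-c_b|^p\le c\,r_n^2\,N\,n^{-1/2}\le c\,N\,n^{-1/4}\,.
\]
This bound for $p=2$, and Jensen's inequality, show that
\begin{equation}\label{eq:cb}
k_n^{-1}\sum_bc_b^2\to\varsigma^2\,,\qquad\sum_b|c_b|^p\le c\,k_n\,.
\end{equation}
We apply \eqref{eq:BE} in decreasing time, and use \eqref{eq:Wp} to compare $W_{t,\infty}$ with $W_{t,(i+1)\ell}$. We obtain
\[
\E\Big[\Big|\sum_{t,y}\phi_n(t,y)X_{t,y}-\sum_bc_b\Sigma_b\Big|^p\Big]\le c\,N\,\big(n^{-1/4}+\ell^{-1}+\ell^{-1/4}\big)\,.
\]
By \eqref{eq:negl} this difference is negligible.\\[1mm]
{\em The normalization.} We claim that for $\sqrt N\le x_n\le N$,
\begin{equation}\label{eq:block}
(1-o(1))\,K(x_n/r_n^2)\le\frac{\E[\Sigma^2\wedge x_n^2]}{\sigma^2\,r_n}\le(1+o(1))\,K(x_n)\,.
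\end{equation}
Put $u=x_n/|B|$ and $U_t(y)=\sum_{x\in B}\wh Z_t^x(y)$. By Lemmas~\ref{lem:stop} and~\ref{lem:sv},
\[
\E[\Sigma^2\wedge x_n^2]\sim|B|^2Q(u)=\sigma^2\sum_{(t,y)\in b}\E[U_t(y)^2;t\le T_u]\,.
\]
On $\{t\le T_u\}$ we have $U_t(y)\le x_n$. So the upper bound follows from \eqref{eq:rev} and \eqref{eq:KV}.

For the lower bound put $v=x_n/r_n^2\le u/r_n$, and keep only the inner sites with $t>\sqrt\ell$. There $U_t(y)$ is distributed as $W_{t-1}$, hence
\[
\E[U_t(y)^2;t\le T_u]\ge\E[(W_{t-1}\wedge v)^2]-v^2\,\P(T_u<\infty)\,.
\]
For $p$ close to $2$, Lemma~\ref{lem:mom} gives $v^2\,\P(T_u<\infty)\le c\,u^{2-p}r_n^{-2}\to0$ and
\[
\E\big[(W_{t-1}\wedge v-W_\infty\wedge v)^2\big]\le c\,v^{2-p}\,\ell^{-1/8}\to0\,.
\]
This proves \eqref{eq:block}.

The function $x\mapsto k_n\E[(\Sigma/x)^2\wedge1]$ is continuous and non-increasing. By \eqref{eq:block} it tends to infinity at $x=\sqrt N$. Since $K(x)\le c\,x^{2-p}$ for each $p\in[1,2)$, it tends to zero at $x=N^{1/2+\vep}$ for each $\vep>0$. So we can define $a_n$ by
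\begin{equation}\label{eq:defan}
k_n\,\E[(\Sigma/a_n)^2\wedge1]=1\,,
\end{equation}
and $\sqrt N\le a_n\le N^{1/2+o(1)}$.\\[1mm]
{\em The Gaussian limit.} Lemma~\ref{lem:sv} with $u=a_n/|B|$ gives, for $\vep\in(0,1]$ and $p\in[1,2)$,
\[
k_n\,\E\big[|\Sigma/a_n|^p;|\Sigma|>\vep a_n\big]\to0\,,\qquad k_n\,\E\big[(\Sigma/a_n)^2;|\Sigma|\le\vep a_n\big]\to1\,.
\]
We have $\E[\Sigma]=0$. Use $|e^{ix}-1-ix|\le2|x|^p$ on $\{|\Sigma|>\vep a_n\}$ and $|e^{ix}-1-ix+x^2/2|\le|x|^3$ on the complement. Since $\vep$ is arbitrary,
\[
k_n\,\big(\E[e^{i\theta\Sigma/a_n}]-1\big)=-\theta^2/2+o(1)\,|\theta|^p
\]
uniformly for bounded $\theta$. The $c_b$ are bounded, so \eqref{eq:cb} yields $\prod_b\E[e^{i\theta c_b\Sigma_b/a_n}]\to e^{-\theta^2\varsigma^2/2}$.
\end{proof}

\subsection{The asymptotic variance}
We first carry the upper bound contained in \eqref{eq:mu} over to the critical window.

\begin{lemma}\label{lem:window}
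Let $j=j_n\to\infty$ with $j\,|\beta_n-\beta_2|$ bounded. Then $\bP(\Pi_j>e^{\mu''j})\to0$ for every $\mu''>\mu$.
\end{lemma}
\begin{proof}
We mark the quantities computed at $\beta_2$ by a superscript, and put $\delta=\beta_n-\beta_2$. Let $R=e_{\tau_j}^{\beta_2}(S)/e_{\tau_j}(S)$, and define $R'$ in the same way from $S'$. Given the paths, $\omega_{t,S_t}$ has mean $\lambda'(2\beta)$ at the meeting times and mean $\lambda'(\beta)$ otherwise. Hence $\log R$ has conditional mean $O(\delta^2\tau_j+|\delta|j)$ and conditional variance $O(\delta^2\tau_j)$. By \eqref{eq:tau}, $\tau_j/j^2$ is tight. So $\log R$ and $\log R'$ are tight under $\bP$. Moreover, $j\log\rho$ is bounded.

Fix $\mu_1\in(\mu,\mu'')$ and put $v=e^{\mu_1j}$, $w=e^{\mu''j}$. Up to time $\tau_j$ the density of $\bP_{\beta_2}$ with respect to $\bP$ is $\rho^jRR'$, and it is bounded away from zero in $\bP$-probability. Therefore \eqref{eq:mu} implies $\bP(\Pi_j^{\beta_2}>v)\to0$. On the other hand, Lemma~\ref{lem:two} and \eqref{eq:p2p} give
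\begin{align*}
\rho^j\,\bE\big[R;\,\Pi_j^{\beta_2}\le v,\Pi_j>w\big]
&\le\sum_{t,y}\E\big[Z_t^{\beta_2}(y)Z_t(y);\,Z_t^{\beta_2}(y)\le v,\,Z_t(y)>w\big]\\
&\le c\,v\,w^{1-p}\,.
\end{align*}
This tends to zero if $p<2$ is so close to $2$ that $(p-1)\mu''>\mu_1$. Since $1/R$ is tight, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:K}
We have $\mu<\infty$. If $u_n\to\infty$ and $\sup_n(\beta_n-\beta_2)\log u_n<\infty$, then
\[
K(u_n)\sim(1-\pi_d)\,\Lambda_n\big(\mu^{-1}\log u_n\big)\,.
\]
\end{proposition}
\begin{proof}
Write $u=u_n$, and let $J$ be a fixed positive multiple of $\log u$. By assumption $\rho^J$ is bounded. We have $\sum_{1\le j\le J}\rho^j\sim\Lambda_n(J)\to\infty$. Also $J\Lambda_n'(J)/\Lambda_n(J)=x/(1-e^{-x})$ with $x=J\log\rho$, and this is bounded. Hence, uniformly in $n$,
\begin{equation}\label{eq:Lam}
\Lambda_n((1+\vep)J)=(1+O(\vep))\,\Lambda_n(J)\,,\qquad|\vep|\le1/2\,.
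\end{equation}
{\em Upper bound.} Fix $\mu'\in(0,\mu)$ and $\vep>0$, and put $v=u^{1+\vep}$, $J=(\log v)/\mu'$. On the event in the definition of $V(u)$, the inequality $Z_t(y)>v$ forces $\zeta_{t,y}>u^\vep$. Since $\zeta_{t,y}$ is independent of $\F_{t-1}$, this case contributes $o(V(u))$. By Lemma~\ref{lem:two} and \eqref{eq:chernoff},
\[
(1-o(1))V(u)\le\sum_{j\ge1}\rho^j\,\bP(\Pi_j\le v)\le\sum_{1\le j\le J}\rho^j+c\sum_{j>J}\rho^je^{-\mu'\vep_0(j-J)}\sim\Lambda_n(J)\,.
\]
For $\beta_n\equiv\beta_2$ the right-hand side equals $(1+\vep)(\log u)/\mu'$, whereas $V(u)\ge c^{-1}\log u$ by \eqref{eq:KV} and Theorem~\ref{thm:JL}. This bounds $\mu'$, so $\mu<\infty$. For general $\beta_n$ we let $\mu'\uparrow\mu$ and $\vep\downarrow0$, and use \eqref{eq:Lam} and \eqref{eq:KV}.\\[1mm]
{\em Lower bound.} Fix $\mu''>\mu$ and a small $\vep>0$. Apply \eqref{eq:UV} with $v=u^{1-2\vep}$ and $m=u^\vep$. Its last term is at most $c\,u^{2-p-\vep}$, which vanishes for $p$ close to $2$. With $J=(\log v)/\mu''$ we get
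\[
V(u)+o(1)\ge\sum_{1\le j\le J}\rho^j\,\Big(\bP(\Pi_j\le e^{\mu''j})-\bP(\tau_j>m)\Big)\,.
\]
By \eqref{eq:tau}, $\bP(\tau_j>m)\to0$ uniformly for $j\le J$. Draw $j\le J$ at random with weights proportional to $\rho^j$. Then $j\to\infty$ in probability, and $j\,|\beta_n-\beta_2|$ is tight. Indeed, this product is bounded if $\beta_n\ge\beta_2$, and otherwise $j$ is a truncated geometric variable with $|\log\rho|\ge c^{-1}|\beta_n-\beta_2|$. By Lemma~\ref{lem:window} the sum is therefore $(1-o(1))\Lambda_n(J)$. We let $\mu''\downarrow\mu$ and $\vep\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
By \eqref{eq:defan} and \eqref{eq:block}, $a_n^2/(\sigma^2N)$ lies asymptotically between $K(a_n/r_n^2)$ and $K(a_n)$. We have $\log a_n\sim\frac{d+2}4\log n$ and $\log r_n\sim(2d+1)\eta\log n$. By Proposition~\ref{prop:K} and \eqref{eq:Lam}, the ratio of the two sides of \eqref{eq:an} is $1+O(\eta)+o(1)$. Different values of $\eta$ normalize the same sums to the same non-degenerate limit, so they give asymptotically equivalent sequences $(a_n)$. Hence we may let $\eta\downarrow0$.
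\end{proof}

\section{Examples}\label{sec:ex}
In this section $\beta_n\to\beta_2$ is arbitrary and $(a_n)$ is the sequence from Theorem~\ref{thm:clt}. In particular, \eqref{eq:crit} applies when $\beta_n\equiv\beta_2$. Test functions $f$ are Lipschitz with compact support, and $f_n(x)=f(x/\sqrt n)$.

\subsection{The field of partition functions}
For $s\in(0,1]$ put
\[
\mathcal U_n(s,f)=a_n^{-1}\sum_xf_n(x)\,\big(W_{n-\lfloor sn\rfloor,n}(x)-1\big)\,.
\]
Let $\mathcal U$ solve the Edwards--Wilkinson equation $\partial_s\mathcal U=\frac1{2d}\Delta\mathcal U+\dot{\mathcal W}$, where $\dot{\mathcal W}$ is space-time white noise and $\mathcal U(0,\cdot)=0$. This is the centered Gaussian field with
\[
{\rm cov}\big(\mathcal U(s,f),\mathcal U(s',f')\big)=\int_0^{s\wedge s'}\langle G_{s-v}f,G_{s'-v}f'\rangle\,dv\,.
\]

\begin{theorem}\label{thm:she}
The finite-dimensional distributions of $\mathcal U_n$ converge to those of $\mathcal U$.
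\end{theorem}
\begin{proof}
Let $m=n-\lfloor sn\rfloor$ and $\phi_n(t,y)=P_{t-m}f_n(y)\,\1(m<t\le n)$. By \eqref{eq:exp}, \eqref{eq:BE} and \eqref{eq:Wp},
\[
\E\Big[\Big|a_n\,\mathcal U_n(s,f)-\sum_{t,y}\phi_n(t,y)X_{t,y}\Big|^p\Big]\le c\,n^{d/2}\sum_{t\le n}(1+n-t)^{-1/4}\le c\,N\,n^{-1/4}\,.
\]
So the difference is negligible. The weights $\phi_n$ are bounded, and they satisfy \eqref{eq:adm} with $p=1$ because $f$ is Lipschitz. The same holds for finite linear combinations over several pairs $(s,f)$. By the central limit theorem for $(S_t)$ and a Riemann sum approximation, such a combination is admissible, with the variance of the corresponding combination of the $\mathcal U(s,f)$. Theorem~\ref{thm:clt} and the Cram\'er--Wold device complete the proof.
\end{proof}

\subsection{The logarithm of the partition function}
Here we need the concentration assumption that is also made in \cite{LZ}. We assume that there are $\gamma>1$ and $c>0$ such that every convex $1$-Lipschitz function $g$ of finitely many $\omega_{t,x}$ satisfies
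\begin{equation}\label{eq:conc}
\P\big(|g-{\rm median}(g)|>x\big)\le c\,e^{-x^\gamma/c}\,,\qquad x>0\,.
\end{equation}
Gaussian and bounded environments have this property; see \cite{Le}. Put
\[
\mathcal H_n(s,f)=a_n^{-1}\sum_xf_n(x)\,\big(\log W_{n-\lfloor sn\rfloor,n}(x)-\E[\log W_{\lfloor sn\rfloor}]\big)\,.
\]

\begin{theorem}\label{thm:kpz}
Under \eqref{eq:conc} we have $\mathcal H_n(s,f)-\mathcal U_n(s,f)\stp0$. Hence the finite-dimensional distributions of $\mathcal H_n$ converge to those of $\mathcal U$.
\end{theorem}
\begin{proof}
After a time shift the partition functions are $W_{n'}(x)$ with $n'=\lfloor sn\rfloor$. Let $m\sim n^{2/3}$ be even, and put
\[
R(x)=\frac{W_{n'}(x)}{W_m(x)}-1\,,\qquad L=\max_{x:\,f_n(x)\ne0}\frac1{W_m(x)}\,,\qquad\alpha=\frac1{6(9+2d)}\,.
\]
By Lemma~\ref{lem:A}, every moment of $L\,\1(L>n^\alpha)$ decays faster than any power of $n$. We treat the three terms of
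\[
\log W_{n'}(x)=\log W_m(x)+\big(\log(1+R(x))-R(x)\big)+R(x)
\]
separately, noting that $\E[R(x)]=0$. We will use the bound
\begin{equation}\label{eq:transport}
\sum_y\E\Big[\Big(\sum_x|f_n(x)|\,\wh Z_t^x(y)\Big)^p\Big]\le\|f\|_\infty^{p-1}\,\|f_n\|_1\,\E[W_{t-1}^p]\le c\,n^{d/2}\,.
\end{equation}
To see it, bound $|f_n|$ by $\|f\|_\infty$ in the $(p-1)$th power of the inner sum, and use translation invariance and \eqref{eq:rev}.\\[1mm]
{\em The first term.} Let $\Xi=\sum_xf_n(x)\log W_m(x)$. Resample $\omega_{t,y}$, $t\le m$, and mark the new quantities by a prime. Since $|\log a-\log b|\le|a-b|(1/a+1/b)$,
\[
|\Xi-\Xi'|\le(L+L')\,|\zeta_{t,y}-\zeta_{t,y}'|\;W_{t,m}(y)\sum_x|f_n(x)|\,\wh Z_t^x(y)\,.
\]
The last three factors are independent, and their product has bounded moments of every order less than $2$. Only polynomially many sites $(t,y)$ influence $\Xi$. By H\"older's inequality, the parts $L\,\1(L>n^\alpha)$ and $L'\,\1(L'>n^\alpha)$ contribute $o(1)$ to $\sum_{t,y}\E[|\Xi-\Xi'|^p]$. We apply \eqref{eq:BE} to the martingale that reveals the sites one by one. With Jensen's inequality and \eqref{eq:transport},
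\[
\E[|\Xi-\E[\Xi]|^p]\le c\sum_{t\le m,\,y}\E[|\Xi-\Xi'|^p]\le c\,n^{2\alpha}\,m\,n^{d/2}\le c\,N\,n^{-1/4}\,.
\]
So $\Xi-\E[\Xi]$ is negligible.\\[1mm]
{\em The second term.} For $R>-1$ and $1\le p\le2$ we have $|\log(1+R)-R|\le c\,|R|^p\,(1+|\log(1+R)|)$. Take $p<p'<2$ close to $2$. H\"older's inequality, Lemma~\ref{lem:A} and \eqref{eq:Wp} with $\delta=1/16$ give
\[
\E\big[|\log(1+R(x))-R(x)|\big]\le c\,m^{(1-d/2+1/16)\,p/p'}=o\big(n^{-(d-2)/4}\big)\,.
\]
The sum over the $O(n^{d/2})$ points of the support of $f_n$ is thus $o(\sqrt N)$ in $L^1$.\\[1mm]
{\em The third term.} Let $\nu_x(z)=Z_m^x(z)/W_m(x)$, which is a probability measure in $z$, and let $g=\sum_xf_n(x)\nu_x$. Then
\[
\sum_xf_n(x)R(x)=\sum_zg(z)\big(W_{m,n'}(z)-1\big)\,.
\]
Write $g=P_mf_n+h$. By \eqref{eq:exp}, the contribution of $P_mf_n$ equals the expansion of $\sum_xf_n(x)(W_{n'}(x)-1)$ without its terms $t\le m$. The sum of the missing terms has $p$th moment at most $c\,m\,n^{d/2}$ and is negligible. The function $h$ is $\F_m$-measurable. In view of \eqref{eq:lin} and \eqref{eq:negl}, applied conditionally on $\F_m$, it remains to show that
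\begin{equation}\label{eq:h}
\sum_{1\le t\le n}\|P_th\|_p^p\le c\,N\,n^{-\alpha}\quad\mbox{with probability tending to one.}
\end{equation}
By Markov's inequality, \eqref{eq:transport} and the bound on $L$, with probability tending to one,
\[
\|h\|_p^p\le n^{d/2+3\alpha}\,,\qquad\sum_{x,z}|f_n(x)|\big(\nu_x(z)+q_m(z-x)\big)|z-x|\le n^{d/2+2\alpha}\sqrt m\,.
\]
The first inequality handles the terms $t\le n^{1-4\alpha}$ in \eqref{eq:h}. For the others write
\[
P_th=\sum_{x,z}f_n(x)\big(\nu_x(z)-q_m(z-x)\big)\big(q_t(\cdot-z)-q_t(\cdot-x)\big)\,.
\]
Since $m$ is even, \eqref{eq:heat} applies. For $t>n^{1-4\alpha}$ the second inequality gives
\[
\|P_th\|_p^p\le c\,\big(n^{d/2+2\alpha}\sqrt m\big)^p\,t^{-p/2-\kappa}\le c\,n^{d/2-1/6+(8+2d)\alpha}=c\,n^{d/2-\alpha}\,.
\]
This proves \eqref{eq:h}.
\end{proof}

\subsection{The rate of convergence of the polymer martingale}
The last result does not need \eqref{eq:conc}. At $\beta_2$ it shows that $W_\infty-W_n$ has the exact order $n^{-(d-2)/4}\sqrt{\log n}$.

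\begin{theorem}\label{thm:tail}
We have
\[
\Big(W_n,\ \frac{n^{d/2}}{a_n}\,\frac{W_\infty-W_n}{W_n}\Big)\std\big(W_\infty^{\beta_2},\,\Gamma\big)\,,
\]
where $\Gamma$ is independent of $W_\infty^{\beta_2}$ and centered Gaussian with variance $\varsigma^2=\frac4{d-2}\big(\frac d{4\pi}\big)^{d/2}$.
\end{theorem}
\begin{proof}
Write $Z_n=W_nq_n+h$ and $\phi_n(t,y)=n^{d/2}q_t(y)\1(t>n)$. By \eqref{eq:exp},
\begin{equation}\label{eq:split}
n^{d/2}(W_\infty-W_n)=W_n\sum_{t,y}\phi_n(t,y)X_{t,y}+n^{d/2}\sum_zh(z)\big(W_{n,\infty}(z)-1\big)\,.
\end{equation}
By \eqref{eq:heat} with $p>1+2/d$, and since $\|q_t\|_2^2\sim2(d/(4\pi t))^{d/2}$, the weights $\phi_n$ are admissible with variance $\varsigma^2$. The first sum in \eqref{eq:split} is independent of $\F_n$, and $W_n\stp W_\infty^{\beta_2}>0$. By Theorem~\ref{thm:clt} it suffices to show that the last term is negligible.

Expanding according to the last factor $\xi$ gives
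\[
h=\sum_{i\le n,\,w}\wh Z_i(w)\,\xi_{i,w}\,\big(q_{n-i}(\cdot-w)-q_n\big)\,.
\]
By \eqref{eq:lin} and \eqref{eq:BE}, the $p$th moment of the last term in \eqref{eq:split} is at most
\[
c\,n^{dp/2}\sum_{i\le n,\,w}\E[Z_i(w)^p]\,\Theta(i,w)\,,\qquad\Theta(i,w)=\sum_{t>n}\|q_{t-i}(\cdot-w)-q_t\|_p^p\,.
\]
We take $p$ close to $2$, so that in particular $\kappa\ge4/3$, and use \eqref{eq:heat} and \eqref{eq:p2p} with $\delta=1/4$. There are three ranges.
\begin{enumerate}
\item For $i\le n^{1/4}$, the identity $q_t=q_i*q_{t-i}$ gives $\Theta\le c\,n^{1-\kappa-1/4}$ whenever $q_i(w)>0$. The moments $\E[Z_i(w)^p]$ have a bounded sum.
\item For $n^{1/4}<i\le n/2$ we have $\Theta\le c\,n^{1-\kappa}$, and the moments add up to at most $c\,n^{-1/16}$.
\item For $i>n/2$ we have $\Theta\le c\,(n-i+1)^{-1/3}$. This range contributes at most $c\,n^{-d/2+1/4+2/3}\le c\,n^{1-\kappa-1/12}$ to the sum.
\end{enumerate}
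Since $n^{dp/2+1-\kappa}=N$, the $p$th moment is $O(N\,n^{-1/16})$, and \eqref{eq:negl} applies.
\end{proof}

\appendix
\section{Negative moments}
The following argument is the usual one, going back to Talagrand and, for polymers, to \cite{CH}. We only replace its second moment input by Lemma~\ref{lem:mom}.

\begin{lemma}\label{lem:A}
Assume \eqref{eq:conc}. For every $k\ge1$ we have $\max_{t\le n}\E[W_t^{-k}]\le c$.
\end{lemma}
\begin{proof}
By Jensen's inequality it suffices to take $t=n$. The function $\log W_n$ is convex in $\omega$, with partial derivatives $\beta Z_t(y)W_{t,n}(y)/W_n$. By Lemma~\ref{lem:mom},
\[
\E\Big[\Big(\sum_{t\le n,\,y}Z_t(y)^2\,W_{t,n}(y)^2\Big)^{p/2}\Big]\le\sum_{t\le n,\,y}\E[Z_t(y)^p]\,\E[W_{n-t}^p]\le c\,,
\]
and $W_n\stp W_\infty^{\beta_2}>0$. So for a large constant $A$ the set
\[
\mathcal A=\{\omega:\ \log W_n\ge-A\,,\ |\nabla\log W_n|\le A\}
\]
has probability greater than $1/2$. Let $g$ be the supremum of the tangent planes of $\log W_n$ at the points of $\mathcal A$. Then $g$ is convex and $A$-Lipschitz, $g\le\log W_n$, and the median of $g$ is at least $-A$. By \eqref{eq:conc}, $\P(\log W_n<-A-x)\le c\,e^{-x^\gamma/c}$ for $x>0$. Since $\gamma>1$, the claim follows.
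\end{proof}

\end{document}
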